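# The parameterized approximation threshold of Rectangle Stabbing is 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Rectangle Stabbing we must hit a family of axis-parallel rectangles with as few lines as possible from a given set of axis-parallel lines. Chu et al. gave a 7/4-approximation in time $k^{O(k)}n^{O(1)}$, where $k$ is the solution size. They also ruled out FPT approximation ratios below 5/4 unless FPT = W[1], and asked for the exact threshold. We show that it is 3/2. We give a deterministic 3/2-approximation in time $k^{O(k)}n^{O(1)}$, and prove that no smaller constant ratio is achievable in FPT time unless FPT = W[1]. The algorithm extends to lines with costs.

## 1. Introduction

An instance of Rectangle Stabbing consists of a finite set $\mathcal R$ of closed axis-parallel rectangles and a finite set $\mathcal L$ of horizontal and vertical lines. A *stabbing set* is a subset of $\mathcal L$ that meets every rectangle. Let $\mathrm{opt}$ be the minimum size of a stabbing set, and let $n=|\mathcal R|+|\mathcal L|$.

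### Previous results

Gaur, Ibaraki and Krishnamurti [4] gave a polynomial-time 2-approximation. A recent preprint of Elbassioni, Gajjala and Ray [3] shows, via the hardness of Unique Games, that ratio $2-\varepsilon$ is NP-hard. Deciding whether $\mathrm{opt}\le k$ is W[1]-hard with parameter $k$ [2, 5].

The best previous parameterized approximation bounds are due to Chu, Ajaykrishnan E S, Lokshtanov, Mundhra, Schibler, Xu and Xue [1]:

- ratio $7/4$ is achievable in time $k^{O(k)}n^{O(1)}$;
- ratio $5/4-\varepsilon$ is not achievable in time $f(k)n^{O(1)}$ unless FPT = W[1].

They left the exact threshold as an open problem.

### New results

We improve both bounds to $3/2$.

**Theorem 1.** There is a deterministic algorithm that, given $(\mathcal R,\mathcal L)$ and $k$, runs in time $k^{O(k)}n^{O(1)}$ and either correctly reports that $\mathrm{opt}>k$ or returns a stabbing set of at most $\lfloor 3k/2\rfloor$ lines.

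**Theorem 2.** Let $\varepsilon>0$ and let $f$ be computable. Unless FPT = W[1], no algorithm with running time $f(k)n^{O(1)}$ distinguishes $\mathrm{opt}\le k$ from $\mathrm{opt}>(3/2-\varepsilon)k$. The same holds when all axis-parallel lines may be used.

**Theorem 3.** Suppose that the lines have nonnegative rational costs and that $\mathrm{opt}\le k$. In time $k^{O(k)}$ times a polynomial in the input length, one can find a stabbing set whose cost is at most $3/2$ times the minimum cost of a stabbing set with at most $k$ lines.

Theorems 1 and 3 use no external result except that 2-SAT is solvable in polynomial time. Theorem 2 uses Lin's theorem on approximating Clique [7].

### Approach and credits

We partition the candidate lines into blocks and relax the problem, relative to this partition, so that it can be solved by 2-SAT. We call the solutions of the relaxation *samples*. A sample need not be a stabbing set. However, $O(k^2)$ samples in a suitable relative position can be combined into a stabbing set of at most $3k/2$ lines (Section 3).

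If we do not find such a family, we find a short list of samples, one of which reveals information about an optimal solution (Section 4). Either it lets us halve a block containing an optimal line, which needs no branching, or it supplies one of at most $2k$ facts on which we branch.

Encoding line positions in 2-SAT and doubling every other line are ideas from [1]. The relaxation, the combination of many samples, and the search are new. Our reduction uses the forcing, equality and adjacency rectangles of [1], which build on [5]. Its new ingredients are long chains of strips and a fourth family of "copy" rectangles.

## 2. A relaxation

Let $X$ be the set of coordinates of the vertical lines of $\mathcal L$, and $Y$ that of the horizontal lines. We treat the two axes as disjoint copies of $\mathbb R$ and identify each line with its coordinate, a *point* of the corresponding axis. An open interval $(u,v)$ with $u\ge v$ is empty. We may assume $\mathcal R\neq\emptyset$ and $n\ge4$.

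We prove the following statement.

**Proposition 4.** Given $p,q\ge0$ with $k=p+q\ge1$, there is an algorithm with running time $k^{O(k)}n^{O(1)}$ that either fails or returns a stabbing set with at most $\lfloor 3p/2\rfloor$ vertical and at most $\lfloor 3q/2\rfloor$ horizontal lines. It does not fail if some stabbing set has exactly $p$ vertical and $q$ horizontal lines.

Theorem 1 follows by trying all pairs $(p,q)$ whose sum is at most the given parameter. Fix $p$ and $q$ from now on.

A *tuple* $s$ consists of a nondecreasing sequence of $p$ points of $X$ and a nondecreasing sequence of $q$ points of $Y$. Most arguments concern one axis at a time. We then write $m\in\{p,q\}$ for the length of the sequence on that axis, write the sequence as $s_1\le\dots\le s_m$, and put $s_0=-\infty$ and $s_{m+1}=+\infty$.

The *gaps* of a finite set of points on an axis are the components of its complement. For intervals $G$ on the $x$-axis and $H$ on the $y$-axis, call $G\times H$ *clear* if it contains no rectangle of $\mathcal R$. A set of lines is a stabbing set exactly when every product of one of its $x$-gaps and one of its $y$-gaps is clear.

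Suppose that $X$ and $Y$ are each partitioned into *blocks* of consecutive elements. A block is *large* if it has at least two elements. For a point $z$, let $z^-$ and $z^+$ be the smallest and largest elements of its block. For infinite $z$, put $z^-=z^+=z$. A tuple *uses* the blocks that contain its points. Its *frame* specifies, for each of its $k$ positions, the block containing that point.

**Definition.** The *trimmed gaps* of a tuple $s$ on an axis are the intervals
$$(s_i^+,\,s_{i+1})\quad\text{and}\quad(s_i,\,s_{i+1}^-),\qquad 0\le i\le m.$$
The tuple is a *sample* if every product of one of its trimmed $x$-gaps and one of its trimmed $y$-gaps is clear.

Three facts are immediate.

- **(S1)** A tuple whose lines form a stabbing set is a sample, for every partition.
- **(S2)** The lines of a sample that uses no large block form a stabbing set.
- **(S3)** A sample remains a sample when blocks that it does not use are split.

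**Lemma 5.** Given a frame, one can find a sample with that frame, or decide that none exists, in time polynomial in $n$ and $k$.

*Proof.* For every position $i$ and every candidate point $z$ on its axis, introduce a Boolean variable meaning "$s_i\ge z$". Require the variable for the smallest candidate to be true, and add the implications $s_i\ge z'\Rightarrow s_i\ge z$ for $z'>z$. Satisfying assignments now correspond to choices of the points $s_i$. For any number $\alpha$, each of the statements $s_i<\alpha$ and $s_i>\alpha$ is a literal or a constant.

Unit clauses enforce the frame. The implications $s_i\ge z\Rightarrow s_{i+1}\ge z$ enforce monotonicity.

Since the frame is fixed, every trimmed gap has at most one unknown endpoint. Thus the statement that a given closed interval lies in a given trimmed gap is a literal or a constant. For each rectangle and each pair of trimmed gaps, the statement that the rectangle does not lie in their product is therefore a clause with at most two literals. The result is a 2-SAT instance of polynomial size. ∎

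A sample *supports* an interval if the interval is contained in one of its trimmed gaps. By definition:

- **(S4)** If one sample supports both $G$ on the $x$-axis and $H$ on the $y$-axis, then $G\times H$ is clear.

Two samples are *compatible* if no large block is used by both. In particular, a sample that uses a large block is not compatible with itself.

**Lemma 6.** Let $s$ be a sample and let $G=(u,v)$ be an interval containing no point of $s$. Suppose that at least one endpoint of $G$ is infinite or is a point of a sample compatible with $s$. Then $s$ supports $G$.

*Proof.* We may assume that $G$ is nonempty and, by symmetry, that the hypothesis holds for $u$. Let $i\in\{0,\dots,m\}$ be largest with $s_i\le u$. Then $s_{i+1}\ge v$, so it suffices to show that $s_i^+\le u$.

This is trivial if $i=0$. Otherwise $u$ is finite, so it is a point of a sample compatible with $s$. If $s_i\le u<s_i^+$, then the block of $s_i$ is large and contains $u$, contradicting compatibility. ∎

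## 3. Combining samples

A *link* is an axis together with an index $i$ with $1\le i<m$. It refers to the space between positions $i$ and $i+1$. There are fewer than $k$ links in total. We name a link by its index and leave the axis implicit.

The search keeps a *record*. This consists of a set $\mathcal W$ of at most $2k$ samples, called *witnesses*, and the following optional data for each link $i$:

- a *cut* $z_i$, which is a point of some witness on the axis of the link;
- an *avoider*, which is a witness.

A link may have both, one, or neither.

A sample $t$ is *admissible* if all of the following hold.

- **(A1)** $t$ is compatible with every witness.
- **(A2)** If link $i$ has a cut, then $t_i\le z_i\le t_{i+1}$.
- **(A3)** If link $i$ has an avoider, then $(t_i,t_{i+1})$ contains no point of that avoider.

For distinct admissible samples $s$ and $t$, draw an arc $s\to t$ if at least one of the following holds.

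- **(B1)** $s$ and $t$ are not compatible.
- **(B2)** For some link $i$ without a cut, $[t_i,t_{i+1}]$ contains a point of $s$.
- **(B3)** For some link $i$ without an avoider, $(t_i,t_{i+1})$ contains no point of $s$.

Put $N=4k^2+2k+1$.

**Lemma 7.** Given a record and a set $\mathcal F$ of $N$ admissible samples with no arcs between them, one can compute in polynomial time a stabbing set with at most $\lfloor3p/2\rfloor$ vertical and at most $\lfloor3q/2\rfloor$ horizontal lines.

*Proof.* By (B1), the members of $\mathcal F$ are pairwise compatible. By (A1), each is compatible with every witness.

**Step 1: clusters.** Consider an axis with $m\ge1$. Split $\{1,\dots,m\}$ at the links that have cuts. This gives intervals of indices $C_1,\dots,C_r$, listed from left to right, which we call *clusters*. Let $\zeta_h$ be the cut between $C_h$ and $C_{h+1}$, and put $\zeta_0=-\infty$ and $\zeta_r=+\infty$. For $s\in\mathcal F$ let
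$$\lambda_h(s)=s_{\min C_h},\qquad \rho_h(s)=s_{\max C_h}.$$
By (A2),
$$\zeta_{h-1}\le\lambda_h(s)\le\rho_h(s)\le\zeta_h. \tag{1}$$

For each $h$ there is a linear order $\prec_h$ on $\mathcal F$ such that
$$s\prec_h t\ \Longrightarrow\ \rho_h(s)\le\lambda_h(t). \tag{2}$$
If $|C_h|=1$, sort the samples by their single point in this cluster, breaking ties arbitrarily. If $|C_h|\ge2$, then $[\lambda_h(t),\rho_h(t)]$ is a union of intervals $[t_i,t_{i+1}]$ over links without cuts. Since (B2) never holds within $\mathcal F$, this interval contains no point of any other member of $\mathcal F$. These $N$ closed intervals are therefore pairwise disjoint, and we order them from left to right.

Suppose that $s$ is neither first nor last in $\prec_h$. Let $a$ and $c$ be its immediate predecessor and successor, and define
$$M_h(s)=\bigl(\rho_h(a),\,\lambda_h(c)\bigr).$$
By (1) and (2),
$$(\lambda_h(s),\rho_h(s))\subseteq M_h(s)\subseteq(\zeta_{h-1},\zeta_h),$$
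and $M_h(s)$ contains no point of any member of $\mathcal F\setminus\{s\}$.

The intervals $M_h(s)$ and $M_{h'}(s')$ on one axis are disjoint if $h\ne h'$. They are also disjoint if $h=h'$ and $s,s'$ are at least two places apart in $\prec_h$. Hence every point of the axis lies in at most two of these intervals.

**Step 2: a base sample.** We choose $b\in\mathcal F$ such that, for every cluster $C_h$ on either axis,

- $b$ is neither first nor last in $\prec_h$, and
- $M_h(b)$ contains no point of any witness.

There are at most $k$ clusters, so the first condition excludes at most $2k$ samples. The witnesses have at most $2k^2$ points, so the second excludes at most $4k^2$ more. Thus $b$ exists.

Let $a^h$ and $c^h$ be the immediate predecessor and successor of $b$ in $\prec_h$.

**Step 3: the lines.** On each axis, consider the odd-numbered clusters and the even-numbered clusters. One of these two classes has total size at most $\lfloor m/2\rfloor$. Call its clusters *doubled* and the other clusters *kept*. Select the points
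$$
\begin{array}{ll}
\lambda_h(b),\ \rho_h(b) & \text{for each kept cluster } C_h,\\[2pt]
\lambda_h(a^h),\ \rho_h(a^h),\ \lambda_h(c^h),\ \rho_h(c^h) & \text{for each doubled cluster } C_h.
\end{array}
$$
Since $\lambda_h=\rho_h$ when $|C_h|=1$, a kept cluster contributes at most $|C_h|$ distinct points and a doubled cluster at most $2|C_h|$. So at most $m+\lfloor m/2\rfloor=\lfloor3m/2\rfloor$ points are selected on the axis. If $m=0$, we select nothing.

**Step 4: the gaps.** Let $\mathcal S=(\mathcal F\setminus\{b\})\cup\mathcal W$. We claim that every gap of the selected points has one of two types.

- *Type I:* it is supported by $b$ and by at least one member of $\mathcal S$.
- *Type II:* it is supported by every member of $\mathcal S$.

If $m=0$, the only gap is the whole axis, which every sample supports. Otherwise, list the selected points cluster by cluster, in the order displayed above. By (1) and (2), the list is nondecreasing. So each gap falls under one of the following cases.

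*(i) The gap is $M_h(b)$ for a doubled cluster, or $(\lambda_h(b),\rho_h(b))$ for a kept cluster.* In either case it is contained in $M_h(b)$. By Steps 1 and 2, $M_h(b)$ contains no point of any $s\in\mathcal S$. Its endpoints are points of the two distinct samples $a^h$ and $c^h$, and each $s\in\mathcal S$ is compatible with at least one of these samples. By Lemma 6, the gap has type II.

*(ii) The gap is $(\lambda_h(a^h),\rho_h(a^h))$ or $(\lambda_h(c^h),\rho_h(c^h))$.* By (1) and (2), the first interval contains no point of $b$ or $c^h$. Its endpoints are points of $a^h$, so Lemma 6 shows that both $b$ and $c^h$ support it. Likewise, both $b$ and $a^h$ support the second interval. The gap has type I.

*(iii) The gap is unbounded.* The leftmost gap contains no point of $b$ or $c^1$. The rightmost gap contains no point of $b$ or $a^r$. By Lemma 6, both have type I.

*(iv) The gap lies between the points selected for $C_h$ and those selected for $C_{h+1}$.* Exactly one of these clusters is doubled. By left–right symmetry, assume that it is $C_{h+1}$. Put $i=\max C_h$ and $a=a^{h+1}$. The gap is
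$$G=(b_i,a_{i+1}).$$
By (2), $a_{i+1}\le b_{i+1}$. Thus $G\subseteq(b_i,b_{i+1})$, so $G$ contains no point of $b$. Its right endpoint is a point of $a$, so $b$ supports $G$ by Lemma 6.

The left endpoint of $G$ is a point of $b$, which is compatible with every member of $\mathcal S$. By Lemma 6, it remains only to find a member of $\mathcal S$ with no point in $G$.

- If link $i$ has an avoider, that witness has no point in $(b_i,b_{i+1})$, by (A3).
- Suppose that link $i$ has no avoider. There is no arc $b\to a$, so by (B3) the interval $(a_i,a_{i+1})$ contains some point $b_j$. From $b_j<a_{i+1}\le b_{i+1}$ we get $j\le i$, and hence $a_i<b_j\le b_i$. Thus $G\subseteq(a_i,a_{i+1})$, and $a$ has no point in $G$.

So $G$ has type I, which proves the claim.

**Step 5: feasibility.** Let $G$ be an $x$-gap and $H$ a $y$-gap of the selected points. If both have type I, then $b$ supports both. Otherwise one of them is supported by every member of $\mathcal S$, and the other by at least one member of $\mathcal S$. In all cases one sample supports both, so $G\times H$ is clear by (S4). Hence the selected lines form a stabbing set. ∎

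## 4. Finding the samples

In a digraph, a vertex *dominates* itself and its out-neighbours. A set is *dominating* if every vertex is dominated by one of its members. It is *independent* if there is no arc between two of its members.

The next lemma is a greedy version of the fact that the fractional domination number of a digraph is at most twice its independence number [6].

**Lemma 8.** Given a loopless digraph on $\nu\ge1$ vertices, one can find in polynomial time either an independent set of size $N$ or a dominating set of size at most $2N\ln\nu+1$.

*Proof.* Let $U$ be the set of vertices not yet dominated. As long as some vertex of $U$ dominates at least $|U|/(2N)$ vertices of $U$, select it and update $U$. After $j$ steps, $|U|\le\nu e^{-j/(2N)}$. So there are at most $2N\ln\nu+1$ steps. If $U$ becomes empty, we are done.

Otherwise, every out-degree inside $U$ is less than $|U|/(2N)-1$. Consider the underlying undirected graph on $U$. Each of its nonempty induced subgraphs has average degree less than $|U|/N-2$, and so has a vertex of degree less than $|U|/N-2$. Repeatedly pick such a vertex and delete it together with its neighbours. Each deletion removes fewer than $|U|/N$ vertices, so at least $N$ vertices are picked. They are independent. ∎

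### The algorithm

Put $L=k\lceil\log_2 n\rceil$. A *state* consists of a partition into blocks, a record, and a counter $\tau$. Initially each nonempty set among $X$ and $Y$ is a single block, the record is empty, and $\tau=0$. A state is processed as follows.

1. For every frame that has a sample, compute one by Lemma 5. If one of these samples uses no large block, output it and halt. Otherwise let $\mathcal A$ be the set of computed samples that are admissible. If $\mathcal A$ is empty, abandon this state.

2. Apply Lemma 8 to the digraph on $\mathcal A$ defined by (B1)–(B3). If it returns an independent set of size $N$, output the stabbing set given by Lemma 7 and halt.

3. Otherwise it returns a dominating set $\mathcal D$. Recursively process each of the following child states.

   **(a) Halving.** If $\tau<L$, create one child as follows. Split every large block $B$ used by a member of $\mathcal D$ into two blocks of sizes $\lceil|B|/2\rceil$ and $\lfloor|B|/2\rfloor$. Increase $\tau$ by one.

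   **(b) New cut.** For every $s\in\mathcal D$, every link without a cut, and every point $z$ of $s$ on that link's axis, create a child. In it, $s$ is added to $\mathcal W$ and $z$ becomes the cut of the link.

   **(c) New avoider.** For every $s\in\mathcal D$ and every link without an avoider, create a child. In it, $s$ is added to $\mathcal W$ and becomes the avoider of the link.

The algorithm fails if the recursion ends without output.

### Every output is valid

Along a path of the recursion, each link receives at most one cut and at most one avoider. So there are at most $2k$ steps of kinds (b) and (c), and $|\mathcal W|\le2k$.

Members of $\mathcal D$ satisfy (A1), so a halving step never splits a block used by a witness. By (S3), the witnesses remain samples. Thus every state has a valid record. By (S2) and Lemma 7, every output is a stabbing set within the bounds of Proposition 4.

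### The algorithm succeeds if a solution exists

Let $o$ be a tuple whose lines form a stabbing set. By (S1), it is a sample in every state. Define
$$\Phi=\sum\lceil\log_2|B|\rceil,$$
where $B$ runs over the $k$ entries of the frame of $o$. Call a state *good* if $o$ is admissible and $\Phi+\tau\le L$. The initial state is good.

We show that in a good state the algorithm either halts with an output or creates a good child. The recursion has depth at most $L+2k$, so this implies that it does not fail.

Let $t$ be the sample computed in Step 1 for the frame of $o$. A sample is compatible with $t$ exactly when it is compatible with $o$. Moreover:

> $(*)$ If $s$ is compatible with $o$, then each point $z$ of $s$ compares in the same way ($<$, $=$ or $>$) with $t_i$ as with $o_i$, for every position $i$ on the axis of $z$.

Indeed, either $t_i=o_i$, or their common block is large and therefore does not contain $z$.

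Cuts are points of witnesses, and avoiders are witnesses. So $(*)$ and the admissibility of $o$ imply that $t$ is admissible. Hence $t\in\mathcal A$, and the state is not abandoned.

Suppose that the algorithm does not halt in this state. Then $t$ uses a large block, and Step 3 is reached. There are two cases.

*Some member of $\mathcal D$ is not compatible with $t$.* This member shares a large block with $o$. Then $\Phi\ge1$, so $\tau<L$ and child (a) exists. Each half of a large block has a strictly smaller value of $\lceil\log_2|B|\rceil$, so $\Phi$ drops by at least one in this child. Splitting blocks preserves (A1) and does not affect (A2) or (A3). Hence the child is good.

*Every member of $\mathcal D$ is compatible with $t$.* Since $t$ is not compatible with itself, $t\notin\mathcal D$. So there is an arc $s\to t$ with $s\in\mathcal D$, and it must be due to (B2) or (B3). By $(*)$, the same condition holds with $o$ in place of $t$.

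- For (B2), take the child of kind (b) for this sample and link whose new cut is a point of $s$ in $[o_i,o_{i+1}]$.
- For (B3), take the child of kind (c) for this sample and link.

The new witness $s$ is compatible with $o$, and $o$ satisfies the new instance of (A2) or (A3). The values $\Phi$ and $\tau$ do not change. Hence the child is good.

### Running time

We have $|\mathcal A|\le n^k$, so
$$|\mathcal D|\le\Delta:=2Nk\ln n+1=O(k^3\log n).$$

A halving step adds at most $k\Delta$ blocks. Every state therefore has at most $2+Lk\Delta=O(k^5\log^2n)$ blocks, and at most $(2+Lk\Delta)^k$ frames. So one state is processed in time $(k\log n)^{O(k)}n^{O(1)}$.

A state has at most one child of kind (a) and at most $K=\Delta k(k+1)$ other children. A node of the recursion tree is determined by its depth, together with the positions and choices of the at most $2k$ steps of kinds (b) and (c) leading to it. The number of nodes is thus at most
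$$(L+2k+1)\bigl((L+2k)K+1\bigr)^{2k}=(k\log n)^{O(k)}.$$

Finally, $(\ln n)^j\le j!\,n$ for every integer $j\ge0$, by the power series of $e^{\ln n}$. Hence $(\log n)^{O(k)}=O(k^{O(k)}n)$, and the total time is $k^{O(k)}n^{O(1)}$. This proves Proposition 4 and Theorem 1. ∎

## 5. Lines with costs

*Proof of Theorem 3.* Let $O$ be a cheapest stabbing set with at most $k$ lines, and let $\gamma$ be its cost. Guess a most expensive line $\ell$ of $O$, and let $\mu$ be its cost. Select $\ell$ and delete the rectangles that it stabs. If none remain, we are done.

Otherwise, guess the numbers $p,q$ of vertical and horizontal lines in $O\setminus\{\ell\}$, and view this set as a tuple $o$. For each position $i$, guess the smallest *budget*
$$\beta_i\in\{j\mu/(3k): j=0,\dots,3k\}$$
that is at least the cost of $o_i$. There are $k^{O(k)}n$ guesses in total. For the correct guess, the sum $\beta$ of all budgets satisfies
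$$\beta\le(\gamma-\mu)+\mu/3 .$$

Add to the definition of a sample the requirement that each $s_i$ costs at most $\beta_i$. Lemma 5 still holds, because a value $z$ is excluded by the clause $(s_i<z)\vee(s_i>z)$. The tuple $o$ is still a sample in every state. This was the only use of (S1), so the analysis of the search is unchanged.

In Step 3 of Lemma 7, double on each axis the parity class with the smaller total budget. The feasibility proof works for either class. A kept cluster costs at most its total budget, and a doubled cluster at most twice that. A sample output directly costs at most $\beta$. So the algorithm returns lines of cost at most $3\beta/2$. Together with $\ell$, the cost is at most
$$\mu+\tfrac32\bigl(\gamma-\tfrac23\mu\bigr)=\tfrac32\gamma .$$
Return the cheapest stabbing set found over all guesses. ∎

## 6. The matching lower bound

The notation in this section is independent of the previous sections. We write $[r]=\{1,\dots,r\}$, and $\omega(G)$ for the clique number of a graph $G$.

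**Theorem (Lin [7]).** Let $c\ge1$ be a constant and let $f$ be computable. Unless FPT = W[1], no algorithm with running time $f(\kappa)|G|^{O(1)}$ distinguishes $\omega(G)\ge\kappa$ from $\omega(G)<\kappa/c$.

### Construction

Fix an integer $m\ge\max\{2,1/\varepsilon\}$. Let $G$ be a simple graph on the vertex set $[r]$, with $r\ge2$, and let $\kappa\ge1$. For $g\in[\kappa]$, $i\in[m]$ and $v\in[r]$, put
$$\pi(g,i,v)=\bigl((g-1)m+(i-1)\bigr)r+v .$$
A line with this coordinate belongs to *group* $g$ and has *value* $v$. On each axis, define the *strips* and *windows*
$$S(g,i)=[\pi(g,i,1),\,\pi(g,i,r)]\qquad(i\in[m]),$$
$$W(g,i,v)=[\pi(g,i,v)+1,\ \pi(g,i+1,v)-1]\qquad(i\in[m-1]).$$

The family $\mathcal R$ consists of the following rectangles, for all $g\in[\kappa]$, together with their images under $(x,y)\mapsto(y,x)$.

- **Forcing:** $S(g,i)\times\{-j\}$, for $i\in[m]$ and $j\in[3m\kappa]$.
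- **Equality:** $[\pi(g,i,1),\pi(g,i,v)]\times[\pi(g,j,v+1),\pi(g,j,r)]$, for $i,j\in[m]$ and $v\in[r-1]$.
- **Copy:** $W(g,i,v)\times\{\pi(g,j,v)\}$, for $i\in[m-1]$, $j\in[m]$ and $v\in[r]$.
- **Adjacency:** $W(g,i,u)\times W(g',j,v)$, for $g'\ne g$, $i,j\in[m-1]$, and all $u,v\in[r]$ that are equal or non-adjacent in $G$.

Let $\mathcal L$ consist of the axis-parallel lines with integer coordinates in $[-3m\kappa,\,m\kappa r]$. The construction takes time polynomial in $r$ and $\kappa$.

All corners are integral, so rounding the coordinate of a line down preserves every rectangle that it stabs. Thus $\mathrm{opt}$ does not change if all axis-parallel lines are allowed. For the same reason, one may replace every side $[a,b]$ by $[a,b+\frac12]$ to avoid degenerate rectangles.

**Lemma 9.** If $\omega(G)\ge\kappa$, then $\mathrm{opt}\le2m\kappa$.

*Proof.* Let $v_1,\dots,v_\kappa$ form a clique. On both axes, select the lines with coordinates $\pi(g,i,v_g)$ for all $g$ and $i$. By symmetry it suffices to check the rectangles as listed.

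Every strip contains a selected line, so the forcing rectangles are stabbed. An equality rectangle is stabbed vertically if $v_g\le v$, and horizontally otherwise.

If $v\ne v_g$, then $W(g,i,v)$ contains a selected coordinate: $\pi(g,i,v_g)$ if $v_g>v$, and $\pi(g,i+1,v_g)$ if $v_g<v$. So a copy rectangle is stabbed vertically if $v\ne v_g$, and horizontally if $v=v_g$.

An adjacency rectangle has $(u,v)\ne(v_g,v_{g'})$, because $v_g$ and $v_{g'}$ are adjacent. So one of its two windows contains a selected coordinate. ∎

**Lemma 10.** We have $\mathrm{opt}\ge(3m-1)\kappa-(m-1)\,\omega(G)$.

*Proof.* Consider a stabbing set. We may assume that it has fewer than $3m\kappa$ lines. Then it has a line in every strip on each axis, since otherwise the forcing rectangles of that strip would need $3m\kappa$ lines. So every group has at least $m$ lines on each axis.

Call a strip *light* if it contains exactly one selected line, and *heavy* otherwise. Call a window on an axis *free* if it contains no selected coordinate of that axis. Call a group *cheap* if it has at most $3m-2$ selected lines on the two axes together.

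*Claim.* Every cheap group $g$ has a value $v_g$ such that, on each of the two axes, some window $W(g,i,v_g)$ is free.

At most $m-2$ of the $2m$ strips of the group are heavy. In particular, the group has a light strip on each axis. Take a light strip of the group on the $x$-axis and one on the $y$-axis, and let their lines have values $u$ and $u'$. If $u>u'$, the equality rectangle for these two strips with $v=u'$ is not stabbed. The reflected equality rectangles exclude $u<u'$ in the same way. Hence the lines in all light strips of the group have a common value $v_g$.

On one of the axes, say the $x$-axis, the group has at most $(m-2)/2$ heavy strips. These belong to at most $m-2$ of the $m-1$ pairs of consecutive strips. So two consecutive strips $S(g,i)$ and $S(g,i+1)$ are light. Then $W(g,i,v_g)$ is free on the $x$-axis.

The copy rectangles $W(g,i,v_g)\times\{\pi(g,j,v_g)\}$ must therefore be stabbed horizontally. So all $m$ horizontal lines with coordinates $\pi(g,j,v_g)$, $j\in[m]$, are selected. None of them lies in any of the $m-1$ pairwise disjoint windows $W(g,j,v_g)$.

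The group has at most $(3m-2)-m=2m-2$ horizontal lines, so at most $m-2$ others. Hence one of these $m-1$ windows is free on the $y$-axis. This proves the claim.

Now let $g\ne g'$ be cheap groups. By the claim, there are a free window $W(g,i,v_g)$ on the $x$-axis and a free window $W(g',j,v_{g'})$ on the $y$-axis. Their product is not stabbed, so it is not an adjacency rectangle. Thus $v_g$ and $v_{g'}$ are distinct and adjacent.

It follows that at most $\omega(G)$ groups are cheap. A cheap group has at least $2m$ lines, and every other group has at least $3m-1$. Summing over the groups gives the bound. ∎

*Proof of Theorem 2.* Put $k=2m\kappa$. If $\omega(G)\ge\kappa$, then $\mathrm{opt}\le k$ by Lemma 9. If $\omega(G)<\kappa/m$, then Lemma 10 gives
$$\mathrm{opt}>(3m-2)\kappa=\Bigl(\frac32-\frac1m\Bigr)k\ge\Bigl(\frac32-\varepsilon\Bigr)k .$$
Since $m$ is a constant, an algorithm distinguishing these cases in time $f(k)n^{O(1)}$ would imply FPT = W[1], by Lin's theorem with $c=m$. ∎
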